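\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\cW{\mathcal W}
\newcommand\ee{\mathbf e}
\newcommand\eps{\varepsilon}

\begin{document}
\title[Cotangent dimensions of special manifolds]{Numerical and Kodaira dimensions of cotangent bundles of special manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campana proved that $\nu_1^*(X)=\kappa_1^*(X)=q'(X)-\dim X$ for smooth models of klt varieties with $c_1=0$, and conjectured the same formula for all special manifolds. We disprove this conjecture in every dimension $n\geq 3$ and every Kodaira dimension $1\le k\le n-1$, and we give the optimal bound which replaces it. If $X$ is projective and special, $\kappa(X)=k\geq1$, and the Iitaka fibres have good minimal models, then $\nu_1^*(X)\leq k-2$. Equality occurs for all $(n,k)$, and with $X$ simply connected when $k\geq2$. Unconditionally, the maximum of $\kappa_1^*$ on special projective $n$-folds is $n-3$ for $n\geq3$.
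\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: Cotangent dimensions of special manifolds.}

Let $X$ be a connected complex projective manifold of dimension $n$. We use the birational invariants of \cite{Sak} and \cite{Ca24}:

$\bullet$ $\kappa_1^*(X)+n$ is the transcendence degree of $\bigoplus_mH^0(X,S^m\Omega^1_X)$.

$\bullet$ $\nu_1^*(X)+n$ is the least integer $d\geq0$ such that, for every line bundle $L$, one has $h^0(X,S^m\Omega^1_X\otimes L)=O(m^{d-1})$.

Thus $-n\le\kappa_1^*\le\nu_1^*\le n$. Let $q'(X)$ be the supremum of the irregularities of the finite \'etale covers of $X$. The manifold $X$ is special \cite{Ca04} if it has no Bogomolov sheaf, that is, no rank-one subsheaf $L\subset\Omega^p_X$ with $\kappa(L)=p>0$. Our starting point is:

\begin{theorem}[{\cite[Theorem 4.5]{Ca24}}]\label{tCa}
If $X$ is birational to a projective klt variety with numerically trivial canonical class, then $\nu_1^*(X)=\kappa_1^*(X)=q'(X)-n$.
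\end{theorem}

\begin{conjecture}[{\cite[Conjecture 1.8]{Ca24}}]\label{conj}
The same equalities hold for every special $X$.
\end{conjecture}

The conjecture predicts in particular that $\nu_1^*\le0$ for special manifolds, and that the simply connected ones have no symmetric differentials. Both predictions fail, and we determine by how much.

\smallskip
{\bf 1. Positive Kodaira dimension.} (\S\ref{SIit}, \S\ref{Stor})

\begin{theorem}\label{tA}
Let $\kappa(X)=k\geq1$. Assume that the general fibre of the Iitaka fibration has a good minimal model. Then $\nu_1^*(X)\le k$. If $X$ is special, or more generally if the orbifold base of the Iitaka fibration is not of general type, then
$$\kappa_1^*(X)\le\nu_1^*(X)\le k-2.$$
\end{theorem}

The assumption is that of Theorem \ref{tCa}, imposed on the fibres. It holds when $k\geq n-3$. The existence of good minimal models in all dimensions has recently been announced \cite{OA1,HJL}. This would remove the assumption; we do not use it.

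\smallskip
{\bf 2. Special manifolds with many symmetric differentials.} (\S\ref{Sex})

\begin{theorem}\label{tB}
For all $2\le k\le n-1$, there is a simply connected special projective $n$-fold $X$ with
$$\kappa(X)=k,\qquad \nu_1^*(X)=\kappa_1^*(X)=k-2.$$
For $k=1$, the bound of Theorem \ref{tA} is attained for all $n\ge2$, and Conjecture \ref{conj} fails for all $n\geq3$.
\end{theorem}

For the simply connected examples, the conjectured value was $-n$.

\smallskip
{\bf 3. The maximal value in a given dimension.} (\S\ref{Scomp})

\begin{corollary}\label{cC}
For $n\geq3$, the maximum of $\kappa_1^*$ on special projective $n$-folds is $n-3$. It is attained by a simply connected manifold.
\end{corollary}

No assumption on minimal models is made here.

\subsection{Earlier work.}
The inequality $\kappa_1^*\le\kappa$, for $\kappa\ge 0$, was conjectured by Sakai \cite{Sak}, and proved in \cite[\S4.3]{Ca24} when the Iitaka fibres have numerical dimension zero. Its numerical version, the first assertion of Theorem \ref{tA}, follows easily from Theorem \ref{tCa}. The gain of $2$ is the main point. For elliptic surfaces, pseudoeffectivity of $\Omega^1_X$ was studied by H\"oring--Peternell \cite{HP} and Seo \cite{Seo}. Lemma \ref{theta} below extends the use made in \cite{HP} of positive currents on a non-split extension over an elliptic curve. Our slope arguments combine the results of Campana--P\u aun \cite{CP} with the negativity of kernels of Higgs fields, in the manner of Viehweg--Zuo.

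Pulling back an elliptic surface with a multiple fibre is the device of Bogomolov--Tschinkel \cite{BT}, who used it to produce non-special threefolds. Our example with $k=1$ uses a K3 fibration with nowhere reduced, non-divisible fibres. Such fibres were first found by Bartsch, Campana, Javanpeykar and Wittenberg \cite{BCJW}, and their threefolds with four such fibres carry the same quadratic differential as ours. For a related phenomenon on open surfaces (special surfaces with non-special quasi-Albanese fibres), see \cite{OA2}.

\section{The Iitaka fibration.}\label{SIit}

\subsection{Reduction to torus quotients.}
Let $f:X\to Z$ be the Iitaka fibration, with $\dim Z=k$, and put $g=n-k$. For a prime divisor $P\subset Z$, let $m_P$ be the least multiplicity of a component of $f^*P$ dominating $P$. Put $\Delta=\sum(1-1/m_P)P$.

We choose a neat model, with $Z$ smooth and $\Delta$ having simple normal crossings \cite[\S1]{Ca04}. If $X$ is special, then $K_Z+\Delta$ is not big: otherwise the saturation of $f^*K_Z$ would give a Bogomolov sheaf. The next statement is proved in \S\ref{Stor}.

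\begin{theorem}\label{ttor}
Assume that $1\le k<n$, that $K_Z+\Delta$ is not big, and that the very general fibre of $f$ is birational to an \'etale quotient of an Abelian variety. Then $h^0(X,S^m\Omega^1_X\otimes L)=O(m^{n+k-3})$ for every $L$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tA}, assuming Theorem \ref{ttor}]
If $k=n$ there is nothing to prove. Let $F$ be a very general fibre. Embed $\Omega^1_X$ in a sum of copies of an ample line bundle. This shows that a nonzero section of $S^m\Omega^1_X\otimes L$ vanishes along $F$ to order $O(m)$. The conormal bundle of $F$ is trivial of rank $k$. Filtering first by the order of vanishing along $F$, and then by the conormal sequence, we get from Theorem \ref{tCa}:
$$h^0(X,S^m\Omega^1_X\otimes L)\le Cm^{k}\,m^{k-1}\sum_{j\le m}h^0(F,S^j\Omega^1_F\otimes L)=O(m^{2k-1+q'(F)}).$$
Hence $\nu_1^*(X)\le k+q'(F)-g\le k$, and we are done if $q'(F)\le g-2$.

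Suppose that $q'(F)\geq g-1$. The Albanese map of a good minimal model with $\kappa=0$ becomes a product after an isogeny \cite[Theorem 8.3]{Ka}. On a suitable \'etale cover of the minimal model of $F$, its fibre is a point or an elliptic curve. So this model is an \'etale quotient of an Abelian variety, and Theorem \ref{ttor} applies.
\end{proof}

\subsection{Comparing $\kappa_1$ and $\kappa$.}\label{Scomp}
The following lemma is a variant of an argument of Campana--Peternell \cite[\S2]{CPe}.

\begin{lemma}\label{lkappa}
Let $X$ be non-uniruled, and let $\rho:X\to W$ be a fibration whose general fibre $F$ has a good minimal model. Assume that $\rho^*B$ embeds in a tensor power of $\Omega^1_X$ for some big line bundle $B$ on $W$. Then $\kappa(X)=\kappa(F)+\dim W$.
\end{lemma}

\begin{proof}
The class $K_X$ is pseudoeffective \cite{BDPP}. So every torsion-free quotient of a tensor power of $\Omega^1_X$ has pseudoeffective determinant \cite[Theorem 1.3]{CP}. Thus $cK_X-\rho^*B$ is pseudoeffective for some $c>0$.

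By \cite[Theorem 2.12]{HX}, $X$ has a good minimal model over $W$. Its canonical class is the pullback of a relatively ample $\mathbb Q$-divisor $G$ on a variety $V\to W$ of dimension $\kappa(F)+\dim W$. Let $B_V$ be the pullback of $B$ to $V$. Then $cG-B_V$ is pseudoeffective, and $G+aB_V$ is big for $a\gg0$. So $G$ is big.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cC}]
Theorem \ref{tB} with $k=n-1$ gives the example. For the bound, suppose that $X$ is special and $\kappa_1^*(X)\geq n-2$.

Assume first that $X$ is not uniruled. Choose $m$ such that $V=H^0(X,S^m\Omega^1_X)$ maps $\PP(\Omega^1_X)$ onto a variety of dimension $\kappa_1^*(X)+n-1$. The images of the general fibres $\PP(\Omega^1_{X,x})$ have dimension at most $n-1$, and are cut out by equations of some fixed degree $m'$. Hence the map to a Grassmannian
$$x\mapsto\ker(S^{m'}V\to S^{mm'}\Omega^1_{X,x})$$
has an image of dimension at least $\kappa_1^*(X)$. Resolve this map. The pullback of the Pl\"ucker bundle is then the determinant of a subsheaf of $S^{mm'}\Omega^1_X$. The fibres have dimension at most $2$, so Lemma \ref{lkappa} applies to the Stein factorisation and gives $\kappa(X)\geq\kappa_1^*(X)\ge n-2$. Theorem \ref{tA} now gives $\kappa_1^*(X)\le\kappa(X)-2\le n-3$, a contradiction.

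If $X$ is uniruled, its rational quotient $R$ is special and not uniruled. By \cite[Theorem 2.4]{Ca24},
$$\kappa_1^*(R)+\dim R=\kappa_1^*(X)+n\geq2n-2.$$
So $\kappa_1^*(R)=\dim R=n-1$. The Grassmannian argument then shows that $R$ is of general type, which is impossible.
\end{proof}

\section{Fibrations in torus quotients.}\label{Stor}

We prove Theorem \ref{ttor}. Twisted symmetric differentials on a family of Abelian varieties have leading terms in the symmetric powers of the Hodge bundle. We show that these terms lie essentially in a smaller bundle, which has negative degree and no subsheaf of positive degree.

\subsection{A lemma on theta functions.}
Write $\ee(x)=e^{2\pi ix}$, $\cO=\C\{y\}$ and $K=\cO[1/y]$. Split $\C^g=\C^{g_1}\oplus\C^{g_2}$, and use the indices $1,2$ for the corresponding blocks. Let
\begin{equation}\label{period}
\tau=\tau^0(y)+\frac{\log y}{2\pi i}\begin{pmatrix}0&0\\0&B\end{pmatrix},
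\end{equation}
where $\tau^0$ is symmetric and holomorphic, $\operatorname{Im}\tau^0_{11}(0)>0$, and $B$ is integral and positive definite. Fix an even integer $l>0$ and a matrix $T\in M_g(K)$. Fix also free $\cO$-modules $\Lambda\subset K^g$ and $\Gamma\subset y\cO^g\oplus\Lambda$, of ranks $g$ and $2g$, such that
\begin{equation}\label{span}
\Lambda=\operatorname{pr}_2(\Gamma)+T\cO^g.
\end{equation}

Consider functions $s(y,z,u)$ which are entire in $z\in\C^g$, polynomial in $u\in\C^g$, and have at most a pole along $y=0$. We call $s$ \emph{admissible} if:

(a) $s(y,z+\lambda'+\tau\lambda,u+T\lambda)=\ee(-\frac l2\lambda\tau\lambda-l\lambda z)\,s(y,z,u)$ for $\lambda,\lambda'\in\Z^g$.

(b) $s(y,\sum c_i\gamma_i(y))$ is holomorphic in $(y,c)$, for a basis $(\gamma_i)$ of $\Gamma$.

Condition (a) gives a Fourier expansion
\begin{equation}\label{fourier}
s=\sum_{p\in\Z^g}P_p(u)\,\ee\Big(\frac{p\tau p}{2l}+pz\Big),\qquad P_{p+l\lambda}(u)=P_p(u+T\lambda).
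\end{equation}
The coefficients of the polynomials $P_p$ are meromorphic in $y^{1/2l}$.

\begin{lemma}\label{theta}
Write $u=\sum u_iv_i$ in a basis $(v_i)$ of $\Lambda$, and assume that $(0,v_i)\in\Gamma$ for $i\le r$. For each $\eps>0$ there is a constant $C$ with the following property. If $s$ is admissible of degree at most $j$, and $|I|=j$, then the coefficient of $u^I$ in each $P_p$ has a pole of order at most $\eps(I_{r+1}+\dots+I_g)+C$.
\end{lemma}

\begin{proof}
The derivations $\partial/\partial u_i$, for $i\le r$, preserve admissibility. Applying $\partial_{u_1}^{I_1}\cdots\partial_{u_r}^{I_r}$, we are reduced to the following claim:
$$a\le\eps j+C,$$
where $a$ is the largest pole order of a coefficient of any $P_p$, and $s\neq0$ is admissible of degree at most $j$.

In the coordinates $u_i$ we have $\Lambda=\cO^g$, and $T$ is holomorphic. So the pole order of $P_p$ depends only on $p$ modulo $l$. Replacing $y$ by a root of $y$, we may assume that $b(p_2):=p_2Bp_2/2l$ is always an integer. Then
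$$S:=y^as=\sum_{p_2}y^{b(p_2)}\sigma_{p_2}(y,z_1,u)\,\ee(p_2z_2),$$
with $\sigma_{p_2}$ holomorphic. Put $\sigma^0_{p_2}=\sigma_{p_2}|_{y=0}$. For some $p_2\in[0,l)^{g_2}$, the function $\sigma:=\sigma^0_{p_2}$ is nonzero.

\smallskip
{\bf Zeros of $\sigma$.} Let $U_0\subset\C^g$ be the reduction of $\operatorname{pr}_2\Gamma$ modulo $y$. Fix $c\geq1$ with $y^c\cO^{2g}\subset\Gamma$. For $\gamma\in\Gamma$, condition (b) says that $S(y,\gamma(y)+y^cw)$ is divisible by $y^a$ as a function of $(y,w)$. So $S$ has multiplicity at least $a/c$ at every point $(0,0,u_0)$ with $u_0\in U_0$.

For any $p_2'$, the coefficient of $y^{b(p'_2)}$ in $S$ is a trigonometric polynomial in $z_2$, whose frequencies lie in a finite set depending only on $p'_2$. A constant differential operator in $z_2$ isolates its term $\sigma^0_{p'_2}\ee(p'_2z_2)$. Hence $\sigma^0_{p'_2}$ has multiplicity at least $a/c-C(p'_2)$ at $(0,u_0)$.

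By \eqref{fourier}, $\sigma^0_{p_2+l\lambda_2}$ is a nonzero constant times a translate of $\sigma$. We deduce that $\sigma$ has multiplicity at least $a/c-C'(\lambda_2)$ at the points
\begin{equation}\label{points}
\big(\tau^0_{12}(0)\lambda_2,\ u_0+T(0)\lambda_2\big),\qquad u_0\in U_0,\ \lambda_2\in\Z^{g_2}.
\end{equation}
The constants do not depend on $s$.

\smallskip
{\bf A limit current.} Let $\Pi$ be the group of vectors
$$(\lambda'_1+\tau^0_{11}(0)\lambda_1,\ T(0)\lambda_1),\qquad\lambda_1,\lambda'_1\in\Z^{g_1}.$$
Then $(\C^{g_1}\times\C^g)/\Pi$ is an affine bundle over an Abelian variety. Let $G$ be its projective completion, and $D_\infty$ the divisor at infinity. The function $\sigma$ defines an effective divisor on $G$ whose class is $j[D_\infty]$ plus a fixed class.

If the claim fails, there is a sequence of functions $s$ with $a\to\infty$ and $a\geq\eps j$. Increasing the bounds $j$, we may assume that $j\to\infty$ as well. After extraction, the divisors of the $\sigma$, divided by $j$, converge to a closed positive current $\Theta$ in the class $[D_\infty]$. By semicontinuity, its Lelong numbers at the points \eqref{points} are at least $\eps/c$.

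Write $\Theta=[D_\infty]+dd^c\varphi$. On $\C^{g_1}\times\C^g$, the function $\varphi$ is plurisubharmonic and $\Pi$-periodic, and
$$\varphi\le\log(1+|z_1|+|u|)+O(1).$$
A periodic subharmonic function on $\C$ with logarithmic growth is constant, since its Riesz measure is finite and periodic. So $\varphi$ is invariant under the complex span of $\Pi$, which is $\C^{g_1}\times T(0)\C^{g_1}$. The Lelong numbers are therefore at least $\eps/c$ on
$$\C^{g_1}\times\big(U_0+T(0)\C^{g_1}+T(0)\Z^{g_2}\big).$$
By \eqref{span}, this set is Zariski dense in $G$. This contradicts Siu's theorem, according to which the points of Lelong number at least $\eps/c$ form a proper analytic subset \cite{Siu}.
\end{proof}

\subsection{Slopes on covers of the base.}
We use normal finite covers $\pi:Y\to Z$. Sheaves on them are considered outside codimension two, and tensor operations are reflexive. On a sufficiently ramified cover, let $\Omega$ be the orbifold cotangent sheaf of $(Z,\Delta)$. Over a general point of $P=\{x_1=0\}$, it is generated by $d(x_1^{1/m_P}),dx_2,\dots,dx_k$.

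For a nonzero movable class $\alpha$ on $Z$, put $\deg\cE=\pi_*c_1(\cE)\cdot\alpha/\deg\pi$. Big divisors have positive degree. Harder--Narasimhan filtrations exist and are preserved by finite pullback, and $\mu_{\max}$ and $\mu_{\min}$ are additive under tensor products. (Apply \cite{GKP} and \cite[\S2]{CP} on a resolution.)

\begin{lemma}\label{alpha}
There is a nonzero movable class $\alpha$ such that $\mu_{\max}(\Omega)\le0$.
\end{lemma}

\begin{proof}
Take a general very ample divisor $N$ with $K_Z+\Delta+N$ big. Let $t_0<1$ be the infimum of the $t\geq0$ for which $K_Z+\Delta+tN$ is big. The class $K_Z+\Delta+t_0N$ lies on the boundary of the pseudoeffective cone, so it is annihilated by some movable $\alpha\neq0$.

For rational $t\in(t_0,1)$, all quotients of the orbifold cotangent sheaf of $(Z,\Delta+tN)$ have nonnegative degree \cite[Theorem 1.3]{CP}. On a common cover, this sheaf contains $\Omega$. So every subsheaf of $\Omega$ has degree at most $(t-t_0)N\cdot\alpha$. Let $t$ tend to $t_0$.
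\end{proof}

We fix this class $\alpha$ from now on.

\begin{lemma}\label{count}
Let $\cE$ have rank $n$ on $Y$, with $\mu_{\max}(\cE)\le0$ and $\deg\cE<0$. Then $h^0(S^m\cE\otimes\cW)=O(m^{n+k-3})$ for every reflexive sheaf $\cW$.
\end{lemma}

\begin{proof}
Let $\cE_0$ be the slope zero part of the Harder--Narasimhan filtration, possibly $0$. It has rank at most $n-1$, and $\mu_{\max}(\cE/\cE_0)<0$. The sheaves $S^{m-i}\cE_0\otimes S^i(\cE/\cE_0)\otimes\cW$ have no sections once $i$ exceeds a constant. So the sections of $S^m\cE\otimes\cW$ generate a subsheaf of rank $O(m^{n-2})$.

Embed $\cE$ and $\cW$ in sums of copies of an ample line bundle $N$. Let $V\subset Y$ be a general very ample divisor with $\deg V>\mu_{\max}(\cW)$. No nonzero section vanishes on $V$. The restricted sections generate a subsheaf of rank $O(m^{n-2})$ in a sum of copies of $N^{m+1}|_V$. It embeds in $O(m^{n-2})$ of these copies, and $h^0(V,N^{m+1})=O(m^{k-1})$.
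\end{proof}

\subsection{Modifications of the Hodge bundle.}\label{Shodge}
By hypothesis, we can choose the following data:

$\bullet$ a dense open set $Z^\circ\subset Z\setminus\operatorname{Supp}\Delta$, whose complement is a divisor;

$\bullet$ a principally polarised Abelian scheme $\cA$, with level $3$ structure, over a finite \'etale cover of $Z^\circ$;

$\bullet$ a rational map $\psi:\cA\dashrightarrow X$ over $Z$ which, on a general fibre $F$, is birationally an \'etale cover of the minimal model $F_{\min}$.

Let $M\subset X$ be a general complete intersection of dimension $k$. For each component $P$ of $Z\setminus Z^\circ$, it meets transversally a component of $f^*P$ of multiplicity $m_P$ dominating $P$. Choose a finite Galois cover $\pi:Y\to Z$, dominating the \'etale cover above, over which $\psi^{-1}(M)$ splits into rational sections of $\cA$. Put $D=\pi^{-1}(Z\setminus Z^\circ)$, with its reduced structure.

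The pullback of $\cA$ extends to a semi-Abelian scheme over $Y$ in codimension one. Let $\cT$ be its Lie algebra and $\cH=\cT^*$ its Hodge bundle. Let $\theta$ be the Kodaira--Spencer map. It takes a vector field on the base to a symmetric map $\cH\to\cT$.

We shall need the following property. If $\cS\subset\cH$ and $\mathcal I\subset\cT$ are subsheaves such that $\theta$ generically maps $\cS$ into $\mathcal I$, then
\begin{equation}\label{higgs}
\deg\cS+\deg\mathcal I\le0.
\end{equation}
Indeed, $\det\cS\otimes\det\mathcal I$ lies in the kernel of the Higgs field of an exterior power of the variation of Hodge structure. On a log resolution the local monodromies are unipotent, and the dual of a subsheaf of such a kernel is weakly positive \cite{Zuo,PW}.

\smallskip
Fix a component $Q$ of $D$. Since $\pi$ is Galois, one of our rational sections, say $\sigma$, induces a map $Y\dashrightarrow M$ which sends $Q$ to a divisor of ramification index $m_P$ over $P=\pi(Q)$. Near a general point of $Q$ there are thus coordinates $(y,x)$ on $Y$ and $(t=y^e,x)$ on $M$, with $x=(x_2,\dots,x_k)$, such that $\Omega$ is generated by $dt$ and $dx$.

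Generically, $d\psi$ along $\sigma$ identifies $\cT$ with the pullback of $T_{X/Z}|_M$. So the inertia group $\mu_e$ acts on the generic fibre of $\cT$. Two covers of $F_{\min}$ by tori have commensurable period lattices. Hence this action comes from an action on the rational variation of Hodge structure, and preserves the canonical extension $\cT$.

Choose a basis $(e_i)$ of $\cT$ at $Q$ consisting of eigenvectors. Then $w_i=y^{a_i}e_i$ is invariant for a unique integer $0\le a_i<e$. Define lattices at $Q$ by
$$\Lambda_-=\langle w_i\rangle,\qquad\Lambda_+=\cT+\langle y^{-1}e_i:a_i>0\rangle,\qquad\Lambda=\Lambda_++\theta(\cH\otimes\Omega^*).$$
Outside $D$, let all three be equal to $\cT$. Taking duals, we get sheaves on $Y$:
$$\cH':=\Lambda^*\ \subset\ \cH\ \subset\ \cH^+:=\Lambda_-^*.$$
They have three properties.

\smallskip
{\bf P1:} $\theta(\cH'\otimes\Omega^*)\subset\cT$.

Along $D$, this follows from the definition of $\Lambda$ and the symmetry of $\theta$. Outside $D$, it holds because $\cA$ comes from an \'etale cover of $Z^\circ$.

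\smallskip
{\bf P2:} A local section of $\cH'$ which does not vanish along $Q$ as a section of $\cH$ does not vanish along $Q$ as a section of $\cH^+$.

Indeed, its values on the $e_i$ with $a_i>0$ vanish along $Q$. So its value on some $e_i=w_i$ with $a_i=0$ is a unit.

\smallskip
{\bf P3:} $\deg\cH^+>0$.

To see this, consider the map
\begin{equation}\label{Phi}
\Phi(t,x,c)=\psi\Big(\sigma+\exp\sum c_iw_i\Big),\qquad c\in\C^g.
\end{equation}
It is meromorphic in $(y,x,c)$, also along $y=0$, because the exponential map of the semi-Abelian scheme is holomorphic. The exponential map from a tangent space of $F_{\min}$ to $F_{\min}$ does not depend on the covering torus. So $\Phi$ is $\mu_e$-invariant, and is a meromorphic map of the variables $(t,x,c)$ to $X$.

Pluricanonical forms on $X$ therefore pull back to holomorphic forms in $(t,x,c)$. This means that they define sections of the powers of $\det\Omega\otimes\det\cH^+$ on $Y$. As $\kappa(X)=k$, this sheaf is big. Since $\deg\Omega\le0$, we get P3.

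\smallskip
For rational $0<\eps<1$, pass to a further finite cover $Y_\eps$ on which $\eps D$ becomes integral, and put
$$\cH_\eps=\cH^+\cap\cH'(\eps D).$$

\begin{proposition}\label{neg}
For $\eps$ small enough, $\mu_{\max}(\cH_\eps)\le0$ and $\deg\cH_\eps<0$.
\end{proposition}

\begin{proof}
Let $\cS\subset\cH'$ be the part of the Harder--Narasimhan filtration with nonnegative slopes, possibly $0$. Let $\widetilde\cS$ be its saturation in $\cH$. By P1, $\theta$ maps $\cS\otimes\Omega^*$ onto a subsheaf $\mathcal I\subset\cT$. Lemma \ref{alpha} gives $\deg\mathcal I\geq0$. Then \eqref{higgs} gives
$$0\le\deg\cS\le\deg\widetilde\cS\le0.$$
So $\cS$ is zero or semistable of slope $0$, and it is saturated in $\cH$ along every $Q$ of positive degree. By P2, it is also saturated in $\cH^+$ along these $Q$. Its saturation in $\cH^+$ thus has degree $0$. By P3, $\cS\ne\cH'$.

Let $\cS_\eps$ be the saturation of $\cS$ in $\cH_\eps$. It differs from $\cS$ only along divisors of degree $0$, so it is again zero or semistable of slope $0$. The nonzero quotient $\cH_\eps/\cS_\eps$ embeds in $(\cH'/\cS)(\eps D)$. This last sheaf has $\mu_{\max}<0$ for small $\eps$.
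\end{proof}

\subsection{Leading terms.}

\begin{proposition}\label{lead}
For every $\eps$ as above and every effective divisor $H$ on $X$, there is a reflexive sheaf $\cW$ on $Y_\eps$ such that, for all $m$,
$$h^0(X,S^m\Omega^1_X(H))\le h^0\big(Y_\eps,S^m(\Omega\oplus\cH_\eps)\otimes\cW\big).$$
\end{proposition}

\begin{proof}
Pull back a section $\omega$ to $\cA$, and filter by the degree $j$ in the directions tangent to the fibres. The leading term $\omega_j$ is a section of $S^{m-j}\Omega\otimes S^j\cH\otimes\cW_0$ over $Y\setminus D$. Here $\cW_0$ is the direct image of $\cO_\cA(\psi^*H)$, pulled back to $Y\setminus D$ and extended arbitrarily to $Y$.

It suffices to show that $\omega_j$, viewed as a section of $S^{m-j}\Omega\otimes S^j\cH_\eps\otimes\cW_0$, has a pole of order bounded independently of $m$, $j$ and $\omega$ along each $Q$. We may then take $\cW=\cW_0(CD)$, with $C$ large.

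Work near a general point of $Q$, with $\sigma$ as origin. In a suitable frame of $\cT$, the periods are $\Z^g+\tau\Z^g$, where $\tau$ has the form \eqref{period} and $\tau^0$ depends holomorphically on $x$. In this frame, $\theta$ is a constant multiple of $d\tau$.

Choose a nonzero theta function $\vartheta$, of even order $l$, whose divisor contains the pullback of $H$. To get one, take an algebraic section of a large power of the symmetric bundle inducing twice the polarisation; it is meromorphic along $y=0$ \cite[Chapter II]{FC}. Multiplying $\vartheta$ by a fixed power of $y$, we arrange that $\vartheta\,\Phi^*\omega$ is holomorphic in the frame $dt,dx,dc$, for every $\omega$.

Now restrict to an arc $x=x^0+t\xi$, and denote by a dot the derivative in $t$ along it. Let $z$ be the linear coordinate on $\cT$, and put
$$s(y,z,u)=\vartheta\cdot(\psi^*\omega)(\partial_t+\xi\,\partial_x+u\,\partial_z).$$
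This function has degree at most $j$ in $u$, and satisfies condition (a) with $T=\dot\tau$. By \eqref{Phi}, it satisfies (b) for the lattice $\Gamma_0$ spanned by the $2g$ vectors $(w_i,\dot w_i)$ and $(0,w_i)$.

Put $\Gamma=\Gamma_0\cap(y\cO^g\oplus\Lambda)$. This lattice contains $0\oplus\Lambda_-$. For $a_i>0$, it also contains
$$y^{e-1-a_i}(w_i,\dot w_i)=\Big(y^{e-1}e_i,\ \frac{a_i}{e}y^{-1}e_i+O(1)\Big).$$
So $\operatorname{pr}_2\Gamma\supset\Lambda_+$. Since $\partial_x\tau$ is holomorphic, $\Lambda=\Lambda_++T\cO^g$. Thus \eqref{span} holds, and $s$ is admissible.

Choose a basis $(v_i)$ of $\Lambda$ at $Q$ such that $\Lambda_-$ has the basis
$$v_1,\dots,v_r,\ y^{c_{r+1}}v_{r+1},\dots,y^{c_g}v_g,\qquad c_i\geq1.$$
If $(u_i)$ is the dual basis, then $\cH_\eps$ has the basis $u_1,\dots,u_r,y^{-\eps}u_{r+1},\dots,y^{-\eps}u_g$. By \eqref{fourier}, the part of degree $j$ of $P_p$ depends only on $p$ modulo $l$. These parts are the coordinates of $\vartheta\omega_j$ in the standard basis of theta functions of order $l$. Lemma \ref{theta} says exactly that, along the arc, they lie in $y^{-C}S^j\cH_\eps$. The constant $C=C(x^0,\xi)$ is independent of $\omega$, $m$ and $j$.

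By Baire's theorem, a single $C$ works for a set of parameters $(x^0,\xi)$ contained in no proper analytic subset. The pole order along $Q$ equals the pole order along the arc for $(x^0,\xi)$ outside a proper analytic subset. So the bound holds along $Q$. Finally, multiplication by $\vartheta$ is a fixed injective meromorphic map from $\cW_0$ to the bundle of theta functions. It changes pole orders by a bounded amount.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ttor}]
Fix $\eps$ as in Proposition \ref{neg}. With Lemma \ref{alpha}, we see that $\cE=\Omega\oplus\cH_\eps$ has rank $n$, that $\mu_{\max}(\cE)\le0$, and that $\deg\cE<0$. Every line bundle $L$ embeds in some $\cO_X(H)$. Apply Proposition \ref{lead} and Lemma \ref{count}.
\end{proof}

\section{Special manifolds with many symmetric differentials.}\label{Sex}

We prove Theorem \ref{tB}. Specialness will be checked with the following lemma.

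\begin{lemma}\label{lspec}
Let $\rho:X\to P$ be a fibration with special general fibres. Then $X$ is special in each of the following cases:

1. $P$ is special and $\rho$ has a rational section.

2. $P$ is a curve and $\deg(K_P+\Delta_\rho)\le0$.
\end{lemma}

\begin{proof}
A Bogomolov sheaf $L\subset\Omega^p_X$ is generically the pullback of the canonical sheaf of the base of a fibration of general type. Such a fibration contracts the general fibres of $\rho$, since they are special \cite[\S2]{Ca04}. So the sections of the powers of $L$ are pullbacks of rational tensors on $P$.

In case 1, restriction to the section shows that these tensors are regular in codimension one, hence regular. They give a Bogomolov sheaf on $P$. In case 2, they are sections of multiples of $K_P+\Delta_\rho$, which is not big.
\end{proof}

\subsection{The construction for $k\geq2$.}
Put $r=k-1$ and $b=6r+2$. Let $\beta:J\to\PP^1$ be a non-isotrivial Halphen surface of index $2b$ \cite[Chapter V]{CD}. It is a projective elliptic surface with exactly one multiple fibre, of multiplicity $2b$. We place this fibre over $\infty$, and assume that the fibre over $0$ is smooth.

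Choose coprime polynomials $G(x)$ and $G_0(x)$ of degrees $4$ and $4b$, and a polynomial $N(u)$ of degree $2r+6$ with $N(0)\neq0$, all with simple roots. On $\PP^1\times(\PP^1)^r$, define
$$\phi(x)=\frac{G_0(x)}{G(x)^b},\qquad h(x,u)=\frac{\phi(x)}{N(u_1)^2\cdots N(u_r)^2}.$$
Let $X_1$ be a smooth projective model of the pullback of $J$ by $h$. It has dimension $k+1$.

Let $A$ be an Abelian variety of dimension $n-k-1$, possibly a point. Let $X_1'\to X_1$ be the double cover defined by $\sqrt{u_1}$. We take for $X$ a smooth projective model of
$$(X_1'\times A)/\pm1,$$
where the action is diagonal, and we choose it with a morphism to $X_1$.

\smallskip
{\bf Claim 1:} $X$ is special.

The general fibre $J_u$ of $X_1\to(\PP^1)^r$ is birational to the pullback of $J$ by a constant multiple of $\phi$. It is a non-isotrivial elliptic surface over $\PP^1$ with exactly four multiple fibres, all double. So it is special by Lemma \ref{lspec}(2). The canonical bundle formula gives $\kappa(J_u)=1$.

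A root $x_0$ of $G_0$, together with a point of $\beta^{-1}(0)$, defines a smooth rational point of the generic fibre of $X_1\to(\PP^1)^r$. This gives a rational section on any smooth model. The origin of $A$ gives a rational section of $X\to X_1$. Apply Lemma \ref{lspec}(1) twice.

\smallskip
{\bf Claim 2:} $X$ is simply connected.

Let $U\subset(\PP^1)^{r+1}$ be the complement of the finite roots of $G(x)$ and of the $N(u_j)$. The function $h$ is regular on $U$. Let $V\subset U$ be a dense open set over which $X_1$ is the smooth elliptic fibration pulled back from $J$.

The fundamental group of an elliptic fibre dies in $\pi_1(J_u)$, because $J_u$ has positive Euler number \cite[Chapter II, \S2]{FM}. We thus get a surjection $\pi_1(V)\to\pi_1(X_1)$. Consider a holomorphic arc which lies generically in $V$, and along which $h$ is bounded. It lifts to $X_1$, since every fibre of $\beta$ over $\C$ has a reduced component. So its boundary loop dies in $\pi_1(X_1)$.

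In particular, the surjection factors through $\pi_1(U)$. This group is generated by the meridians of the roots of $G(x)$ and of the $N(u_j)$. Up to conjugacy, they are the boundary loops in $U$ of the arcs
$$(x,u_1)=(\text{root of }G+t,\ t^{-b}),\qquad (x,u_j)=(x_0+t^2,\ \text{root of }N+t),$$
where the other coordinates are general constants. The function $h$ is bounded along these arcs. A perturbation of high order puts them generically in $V$. Hence $\pi_1(X_1)=1$.

Since $X\to X_1$ has a rational section, $\pi_1(X)$ is generated by the image of $\pi_1(A)$. Over a small disc transversal to $u_1=0$ at a general point, $X$ is a resolution of $(\mathbb D\times A)/\pm1$. This space is simply connected, by \cite{Arm} and the invariance of $\pi_1$ under resolution of quotient singularities \cite{Ko}. So $\pi_1(X)=1$.

\smallskip
{\bf Claim 3:} $\kappa_1^*(X)\geq k-2$.

Consider the rational symmetric differentials
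$$\eta=\frac{dx^2}{G(x)},\qquad\omega_j=\frac{du_j^2}{N(u_j)},\qquad\Theta=\eta^r\,\omega_1\cdots\omega_r.$$
Let $v$ be the order of vanishing along a prime divisor of $X$. The multiple fibre of $J$ imposes:
\begin{equation}\label{mult}
v(h)\geq0\quad\text{or}\quad 2b\mid v(h).
\end{equation}
For a function $\varphi$ we have $v(d\varphi)\geq v(\varphi)-1$, and $v(d\varphi)\geq0$ if $v(\varphi)\geq0$. Therefore:

$\bullet$ $v(\eta)\geq-1$, and $v(\eta)\geq0$ unless $v(G(x))=1$.

$\bullet$ If $v(u_j)\geq0$, then $v(\omega_j)\geq v(N(u_j))-2$, and $v(\omega_j)\geq0$ when $v(N(u_j))=0$.

$\bullet$ If $v(u_j)<0$, then $v(\omega_j)\geq(2r+2)|v(u_j)|$.

In all cases $v(\omega_j)\geq-1$. Put $a=\max(0,-v(u_1),\dots,-v(u_r))$ and $d=\sum_jv(N(u_j))$. We distinguish four cases.

1. $a>0$. Then $v(\Theta)\geq(2r+2)a-2r\geq2a$.

2. $a=0$ and $2d\geq b$. Then $v(\Theta)\geq d-3r\geq1$.

3. $a=0$, $2d<b$ and $v(\phi)\le0$. Write $v(\phi)=-b\ell$, with $\ell\geq0$, so that $v(h)=-b\ell-2d$. By \eqref{mult}, $d=0$ and $\ell$ is even. So $\eta$ and all the $\omega_j$ are regular along the divisor.

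4. $a=0$, $2d<b$ and $v(\phi)>0$. Then $\eta$ is regular. Also $v(h)>-b$, so \eqref{mult} gives $v(\phi)\geq2d$. If $d=0$, all the $\omega_j$ are regular. If $d>0$, then $v(dx)\geq1$, because the zeros of $\phi$ are simple. Hence $v(\Theta)\geq2r-r>0$.

In all cases $v(\Theta)\geq2a$, and $v(\Theta)\geq1$ whenever $v(\eta)<0$. So $\Theta$, $u_j\Theta$, $\Theta\,du_j$ and $\Theta\eta$ are regular on $X$.

Let $(\lambda_i)$ be a basis of $H^0(A,\Omega^1_A)$. Each $\lambda_i^2$ descends to a rational quadratic differential on $X$, which becomes regular on the double cover defined by $\sqrt{u_1}$. So $v(\lambda_i^2)\geq0$ if $v(u_1)$ is even, and $v(\lambda_i^2)\geq-1$ if $v(u_1)$ is odd. In the odd case, $v(u_1\Theta)\geq1$. Thus $u_1\Theta\lambda_i^2$ is regular as well.

The fraction field of the algebra of symmetric differentials therefore contains the algebraically independent elements $u_j,du_j,\eta,\lambda_i^2$. Their number is $2r+1+\dim A=n+k-2$, which proves the claim.

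\smallskip
{\bf Claim 4:} $\kappa(X)=k$ and $\nu_1^*(X)=\kappa_1^*(X)=k-2$.

The sections $\Theta,u_1\Theta,\dots,u_r\Theta$ generate a rank-one subsheaf of a symmetric power of $\Omega^1_X$. They define a map $X\dashrightarrow\PP^r$, whose general fibre is birational to $J_u\times A$.

On a free rational curve, $\Omega^1_X$ is a sum of line bundles of nonpositive degrees. So the $u_j$ are constant on a general such curve. As $J_u\times A$ is not uniruled, neither is $X$. Lemma \ref{lkappa} gives $\kappa(X)=1+r=k$. The Iitaka fibres are birational to products of an elliptic curve with $A$. Theorem \ref{tA} and Claim 3 now give the equalities.

\subsection{Kodaira dimension one.}
Let $S$ be a non-isotrivial elliptic surface, with a section, over an elliptic curve. Its product with an Abelian variety of dimension $n-2$ is special, and has $\kappa=1$ and $q=n-1$. So $\kappa_1^*\geq-1$, and the bound of Theorem \ref{tA} is attained.

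For the counterexample, let $F$ be the K3 surface $w^2=x_0^6+x_1^6+x_2^6$. Let $\zeta$ be a primitive cube root of unity, and put
$$\gamma(x_0:x_1:x_2:w)=(x_0:\zeta x_1:\zeta^2x_2:-w).$$
This automorphism has order $6$ and no fixed point. Its square has isolated fixed points, with eigenvalues $\zeta,\zeta^2$. Its cube fixes a curve.

Let $C\to\PP^1$ be a cyclic cover of degree $6$, totally ramified over four points $t_1,\dots,t_4\in\C$ and unramified elsewhere. Let $X$ be a resolution of the diagonal quotient $(C\times F)/\mu_6$. The action is free in codimension one, and the quotient has canonical singularities by the Reid--Tai criterion. So $\kappa(X)=1$.

A local section of $X\to\PP^1$ at $t_i$ would give a fixed point of $\gamma$. So the fibre over $t_i$ has no reduced component. A fixed point of $\gamma^2$ gives a local section after a base change of degree $2$. Hence the orbifold base is $(\PP^1,\frac12\sum t_i)$. Thus $X$ is special by Lemma \ref{lspec}(2), and $dt^2/\prod(t-t_i)$ is regular on $X$.

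Write $(C\times F)/\mu_6=(\widetilde C\times F)/\Pi$, where $\widetilde C$ is the universal cover of $C$. The group $\Pi$ is generated by four elements of order $6$, whose squares and cubes have fixed points. By \cite{Arm,Ko}, $X$ is simply connected. So $\kappa_1^*(X)\geq-2>q'(X)-3$.

Products of $X$ with Abelian varieties give counterexamples with $\kappa=1$ in every dimension $n\geq3$. This completes the proof of Theorem \ref{tB}.

\section{Remarks.}

\begin{remark}
Theorem \ref{tA} proves the formula of Conjecture \ref{conj} when $\kappa(X)=1$ and $q'(X)=n-1$, under the same assumption on the fibres. Indeed, then $-1=q'-n\le\kappa_1^*\le\nu_1^*\le-1$. For $n=2$, this covers the non-isotrivial elliptic surfaces without multiple fibres over an elliptic curve, a case left open in \cite[\S7]{Ca24}.
\end{remark}

\begin{remark}
In the construction for $k\geq2$, the fibration $X\to X_1$ has Abelian general fibres and a rational section, and both manifolds are simply connected. Yet
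$$\nu_1^*(X)+\dim X=\nu_1^*(X_1)+\dim X_1+\dim A.$$
So \cite[Question 6.1]{Ca24} has a negative answer, already in the isotrivial case.
\end{remark}

\begin{remark}
If good minimal models exist, Corollary \ref{cC} also holds for $\nu_1^*$: apply Theorems \ref{tCa} and \ref{tA} to the rational quotient, and use \cite[Theorem 2.4]{Ca24}. Our upper bounds use multisections, and we do not prove them for non-projective K\"ahler manifolds.
\end{remark}

\end{document}
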